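\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}

\begin{document}
\title[Finiteness on Blow-Nash types of mappings]
{Finiteness theorem on Blow-Nash types\\ for a family of Nash mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Kuo's finiteness theorem from functions to Nash mappings between
Nash manifolds of arbitrary dimensions, with no properness assumption.
Every Nash family of mappings splits into finitely many classes under
Blow-Nash homeomorphisms of the target and semialgebraic bijections of the
source which preserve analytic arcs. These bijections are continuous except
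at the non-isolated critical points of the fibres. In particular, polynomial
mappings $\R^n\to\R^p$ of bounded degree whose fibres have only isolated real
critical points have finitely many Blow-Nash types. The hypothesis cannot be
replaced by Thom's condition: we give a semialgebraically trivial family of
Thom mappings, critical along one line, with continuous Blow-Nash moduli.
\end{abstract}

\maketitle

Let $f_t:N\to P$ $(t\in J)$ be mappings between Nash manifolds, parametrised
by a semialgebraic set $J$, such that $F(x,t)=f_t(x)$ is a Nash mapping.
We ask whether the $f_t$ fall into finitely many types under changes of the
source and the target.

For polynomial functions of bounded degree, the number of topological types
is finite (T.~Fukuda \cite{fukuda}), and so is the number of semialgebraic
types (R.~Benedetti and M.~Shiota \cite{bs}). For mappings of two variables
there are finiteness theorems of K.~Aoki \cite{aoki}, C.~Sabbah \cite{sabbah}
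and S.~Koike \cite[Theorem VI]{koike}. From three variables on, topological
moduli occur (R.~Thom \cite{thom}, I.~Nakai \cite{nakai}). They occur even
among resolution maps, and this is what limits the programme of \cite{koike}
to low dimensions.

The finer classification introduced by T.-C.~Kuo uses homeomorphisms which
become analytic after blowing up. Kuo \cite{kuo} proved local finiteness for
function germs with isolated singularities. Nash versions, for zero-sets and
for functions, are in \cite{fks,koike,fichou}. A.~Parusi\'nski and
L.~P\u{a}unescu \cite{pp} obtained semialgebraic arc-analytic trivialisations
for sets and for functions with arbitrary singularities. The purpose of this
paper is to prove a finiteness theorem of Kuo's kind for mappings.

We call a semialgebraic homeomorphism a {\em Blow-Nash homeomorphism} if it
and its inverse send analytic arcs to analytic arcs. By E.~Bierstone and
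P.D.~Milman \cite{bm}, this means that both become Nash after finitely many
blowings-up with smooth centres (see also \cite{campesato}). Two mappings
$f,g:N\to P$ have the same {\em Blow-Nash type} if
$\tau\circ f=g\circ\sigma$ for Blow-Nash homeomorphisms $\sigma$ and $\tau$.
We say that a bijection $\sigma:N\to N$, possibly discontinuous,
{\em preserves arcs} if for every analytic arc $\gamma:(\R,0)\to N$, each of
$\sigma\circ\gamma(s)$ and $\sigma^{-1}\circ\gamma(s)$ agrees for $s\ne0$
with an analytic arc in $N$.

Let $S(f)$ be the set of points where $df$ is not surjective, and set
$$
B(f)=\{x\in S(f)\mid x\text{ is not isolated in }S(f)\cap f^{-1}(f(x))\}.
$$
Only real points enter this definition. If $\dim N<\dim P$, then
$B(f)=\emptyset$ means that $f$ has finite fibres.

\vspace{3mm}

\noindent{\bf Main Theorem.} {\em Let $F:N\times J\to P$ be as above, and let
$A_1,\dots,A_r$ be semialgebraic subsets of $J\times P$. There is a finite
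partition of $J$ into Nash open simplices such that, for any $t,t'$ in the
same simplex, there are a Blow-Nash homeomorphism $\tau:P\to P$ and a
semialgebraic bijection $\sigma:N\to N$ with the following properties.}

(1) {\em $\tau\circ f_t=f_{t'}\circ\sigma$, and $\tau$ maps the fibre of each
$A_j$ over $t$ onto its fibre over $t'$.}

(2) {\em $\sigma$ preserves arcs, $\sigma(S(f_t))=S(f_{t'})$ and
$\sigma(B(f_t))=B(f_{t'})$.}

(3) {\em $\sigma$ is continuous at every point outside $B(f_t)$, and
$\sigma^{-1}$ is continuous at every point outside $B(f_{t'})$.}

{\em In particular, the mappings $f_t$ with $B(f_t)=\emptyset$ have only
finitely many Blow-Nash types.}

\vspace{3mm}

Thus the moduli of Thom and Nakai come entirely from the requirement of
continuity along $B(f)$. They are not seen by the induced mapping between the
sets of arcs, and the behaviour at infinity creates no further moduli. For
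polynomial mappings we obtain the following.

\vspace{3mm}

\noindent{\bf Theorem I.} {\em Fix $n,p,d$. The polynomial mappings
$f:\R^n\to\R^p$ of degree $\le d$ with $B(f)=\emptyset$ have finitely many
Blow-Nash types. The same holds for the polynomial map-germs
$(\R^n,0)\to(\R^p,0)$ of degree $\le d$ such that $B(f)$ is empty near $0$.}

\vspace{3mm}

This covers submersions, mappings with finite real fibres, and germs of finite
singularity type. In view of Thom's 2nd Isotopy Lemma, one might expect the
conclusion for all Thom mappings. This fails as soon as $B(f)$ is a line.

\vspace{3mm}

\noindent{\bf Theorem II.} {\em For $t>1$, define $f_t:\R^4\to\R^3$ by
$$
f_t(u,v,x,z)=(u,\ v,\ z^3+\rho_tz),\qquad
\rho_t=(v-xu)^2(v-txu)^2+(u^2+v^2)^3 .
$$
Each $f_t$ is a Thom mapping whose critical set is the $x$-axis, and the
family is semialgebraically trivial. No two of its members have the same
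Blow-Nash type, either globally or as germs at $0$.}

\vspace{3mm}

Our proof rests on the trivialisation theorem of \cite{pp} for Zariski
equisingular systems (see \cite{survey} for a survey). Such systems were used
by A.N.~Varchenko \cite{varchenko} in the topological classification of
generic map-germs. To trivialise a mapping with them, one has to eliminate the
source variables before the target variables, and every successive
discriminant has to be monic. In general no choice of coordinates achieves
this, because complex fibres and polar loci jump in dimension. We change the
complexification instead. After sending the real critical set to infinity, we
invert the ambient space, as in the algebraic one-point compactification of
\cite{ak}, and add a generic form of high degree to the equations. As in the
classical finite determinacy arguments, this changes neither the real mapping
nor its arcs. The new point is that it makes all the discriminants monic over
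the whole target at once.

Two limitations should be stated. We do not construct a simultaneous
resolution, so our conclusion is of a weaker kind than Blow-Nash triviality in
the sense of \cite{koike}. Also, the results quoted above for functions and
for mappings of two variables give continuity along $B(f)$ in those special
cases, which the Main Theorem does not recover.

We collect the known results that we use in \S1. In \S2 we show that a
submersion is stable, together with its arcs, under perturbations which decay
fast at infinity. In \S3 we produce the monic discriminants. These are
combined in \S4 into an Isotopy Lemma for non-proper submersions. The Main
Theorem is proved in \S5, and Theorems I and II in \S6.

\bigskip
\section{Preliminaries.}
\medskip

\subsection{Semialgebraic properties.}
Nash manifolds are affine and of pure dimension. A {\em Nash open simplex} is
a Nash manifold Nash diffeomorphic to some $\R^a$. By a {\em variety} we mean a
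Zariski locally closed subset of a Euclidean space. Every variety is
biregularly isomorphic to an algebraic set. We write
$\langle z\rangle=1+|z|^2$. The following facts are standard.

(F1) A semialgebraic set is a finite disjoint union of Nash open simplices
\cite[\S2.9]{bcr}.

(F2) Let $Z\subset\R^k$ be closed and semialgebraic. A positive semialgebraic
function on $Z$ which is locally bounded away from $0$ is bounded below by
$c\langle z\rangle^{-e}$, for some $c>0$ and some integer $e>0$
\cite[\S2.6]{bcr}.

(F3) For a continuous semialgebraic mapping, the target has a finite
semialgebraic partition over each piece of which the mapping is a trivial
fibration (R.~Hardt \cite{hardt}).

(F4) Every Nash manifold is Nash diffeomorphic to a nonsingular algebraic set
(M.~Shiota \cite{shiota}).

(F5) Let $G$ be a Nash mapping from a nonsingular algebraic set to a Euclidean
space. There is a further such mapping $G'$ for which the graph of $(G,G')$ is
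open and closed in the nonsingular locus of its Zariski closure
(M.~Artin and B.~Mazur \cite{am}; see \cite[\S8.4]{bcr}, \cite[\S7]{koike}).

\subsection{Meromorphic arcs.}
A {\em meromorphic arc} in $Z\subset\R^k$ is a $k$-tuple of convergent real
Laurent series in $s$, with finite polar parts, whose values lie in $Z$ for
all small $s\ne0$ of {\em both} signs. Regular mappings send meromorphic arcs
to meromorphic arcs. A bounded meromorphic arc is analytic. The image of a
meromorphic arc under a semialgebraic mapping is given for small $s>0$ by a
convergent Puiseux series.

\subsection{Zariski equisingular systems.}
For a polynomial which is monic in its last variable, up to a constant factor,
the {\em reduced discriminant} is the discriminant in that variable of its
monic squarefree part.

\begin{thm}[{\cite[Theorem 3.3]{pp}}]\label{PP}
For $1\le i\le n$, let $F_i(t,w_1,\dots,w_i)$ be a monic polynomial of
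positive degree in $w_i$, whose other coefficients are Nash germs at $(t_0,0)$
vanishing on $\{w=0\}$. Suppose that the reduced discriminant of $F_i$ divides
$F_{i-1}$ for each $i$, where $F_0=1$. Then there are a ball $T$ centred at
$t_0$, a neighbourhood $\Omega$ of $0$ in $\R^n$, and a semialgebraic
homeomorphism $\Phi(t,w)=(t,\Phi_t(w))$ of $T\times\Omega$ onto a
neighbourhood of $T\times\{0\}$ in $T\times\R^n$, such that:

{\em(1)} $\Phi_{t_0}=\mathrm{id}$ and $\Phi_t(0)=0$.

{\em(2)} The $i$-th component of $\Phi_t(w)$ depends only on
$t,w_1,\dots,w_i$, and is injective in $w_i$.

{\em(3)} $\Phi(t,w(s))$ is analytic in $(t,s)$ for every analytic arc $w(s)$,
and $\Phi^{-1}$ sends analytic arcs to analytic arcs.

{\em(4)} For some $C>0$ and every $i$, we have
$C^{-1}|F_i(t_0,w)|\le|F_i(\Phi(t,w))|\le C|F_i(t_0,w)|$.
\end{thm}

The trivialisation is built one variable at a time by a semialgebraic
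interpolation formula. This is why it is semialgebraic for Nash data, and why
(4) holds at every level $i$. We take $T$ closed, and we recall why (4) passes
to factors.

\begin{lem}\label{factor}
After shrinking $T$ and $\Omega$, the estimate {\em(4)} holds for any given
Nash factor $G$ of some $F_i$. In particular, the sign of $G(\Phi(t,w))$ does
not depend on $t$.
\end{lem}

\begin{proof}
Let $w(s)$ be an analytic arc with $F_i(t_0,w(s))\not\equiv0$. By (3) and (4),
$F_i(\Phi(t,w(s)))$ is a power of $s$ times a unit along $T\times\{0\}$. Hence
the same is true of $G(\Phi(t,w(s)))$. By the curve selection lemma, the ratio
$G(\Phi(t,w))/G(t_0,w)$ and its inverse are then bounded on the part of any
compact semialgebraic set where $F_i(t_0,w)\ne0$. The estimate follows by
continuity.
\end{proof}

\bigskip
\section{Stability of a submersion at infinity.}
\medskip

We begin with a form of Hensel's lemma which needs only real estimates.

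\begin{lem}\label{hensel}
Let $\Lambda(\omega,x)$ be a rational mapping. Let $\omega(s)$, $x_0(s)$, a
matrix $L(s)$ and a positive function $\delta(s)$ be meromorphic. Suppose that
for small $s\ne0$, $\Lambda$ is regular at the points $(\omega(s),x)$ with
$|x-x_0(s)|\le\delta(s)$, and that
$$
\Theta_s(x)=x-L(s)\Lambda(\omega(s),x)
$$
is $\frac12$-Lipschitz on this ball. Let $x(s)$, $s\ne0$, satisfy
$\Lambda(\omega(s),x(s))=0$ and $|x(s)-x_0(s)|\le\delta(s)/2$. If $x(s)$ is a
convergent Puiseux series for $s>0$, then $x(s)$ is a meromorphic arc.
\end{lem}

\begin{proof}
Suppose that the series has a first term $\alpha s^\nu$ with $\alpha\ne0$ and
$\nu\notin\mathbb Z$. Let $\tilde x(s)$ be the sum of the preceding terms.
Either $x-x_0$ has order $<\nu$, and then $\tilde x-x_0$ has the same leading
term, or it has order $\nu$, and then $\tilde x-x_0=o(s^\nu)$. In both cases
$\tilde x(s)$ lies in the ball for small $s>0$. Since $x(s)$ is fixed by
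$\Theta_s$, we get
$$
|\Theta_s(\tilde x(s))-x(s)|\le\tfrac12|\tilde x(s)-x(s)|
=\bigl(\tfrac12+o(1)\bigr)|\alpha|s^\nu .
$$
But $\Theta_s(\tilde x(s))$ is a Laurent series, so the difference on the left
contains the term $-\alpha s^\nu$. This is a contradiction.

Thus $x(s)$ equals a Laurent series $x^*(s)$ for $s>0$. The identity
$\Lambda(\omega,x^*)=0$ persists for $s<0$. The meromorphic function
$|x^*-x_0|^2/\delta^2$ has a limit $\le1/4$ at $0$, so $x^*(s)$ lies in the
ball for small $s<0$ as well. As $\Theta_s$ has at most one fixed point there,
$x(s)=x^*(s)$.
\end{proof}

In the rest of this section and in \S4, $Z\subset\R^k$ is a finite disjoint
union of nonsingular algebraic sets, possibly of different dimensions. We
denote by $\varphi:\R^k\to\R^b$ the projection to the first $b$ coordinates,
and we assume that $\varphi|_Z$ is a submersion.

\begin{prop}\label{stable}
There are $c,e>0$ with the following property. Let $\eta$ be a rational mapping
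to $\R^b$ which, on the $1$-neighbourhood of $Z$, is regular and satisfies
$|\eta|+|d\eta|\le c\langle z\rangle^{-e}$. Then there is a Nash diffeomorphism
$h:Z\to Z$ such that
$$
\varphi\circ h=\varphi+\eta,\qquad |h(z)-z|\le1,
$$
and both $h$ and $h^{-1}$ send meromorphic arcs to meromorphic arcs.
\end{prop}

\begin{proof}
Let $G$ be a tuple of generators of the ideal of $Z$. Let $\Pi(z)$ be the
orthogonal projection onto $T_zZ\cap\ker\varphi$. It is regular on $Z$, and we
extend it to a regular matrix function on $\R^k$.

The mapping
$$
(z,w)\longmapsto\bigl(z,\ \varphi(w)-\varphi(z),\ \Pi(z)(w-z)\bigr)
$$
goes from $Z\times Z$ to the vector bundle $\R^b\oplus\ker d(\varphi|_Z)$ over
$Z$. It is a Nash diffeomorphism between semialgebraic neighbourhoods of the
diagonal and of the zero section. Inverting it, we obtain a Nash mapping
$E(z,v)\in Z$, defined near $Z\times\{0\}$ in $Z\times\R^b$, such that
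$$
E(z,0)=z,\quad\varphi(E(z,v))=\varphi(z)+v,\quad\Pi(z)(E(z,v)-z)=0 .
$$
Set $h(z)=E(z,\eta(z))$. By (F2), a suitable choice of $c,e$ ensures that $h$
is defined, and makes $h-\mathrm{id}$ and its derivative along $Z$ smaller than
any prescribed function $c'\langle z\rangle^{-e'}$.

Then $h$ is a proper local diffeomorphism which maps each connected component
into itself. By (F2), near each point $z$ the set $Z$ is a graph of small slope
over a tangent ball whose radius is a fixed function of the form
$c''\langle z\rangle^{-e''}$. Two points with the same image lie in one such
graph, on which $h-\mathrm{id}$ is $\frac12$-Lipschitz. So $h$ is injective,
and hence a diffeomorphism.

To treat the arcs, set
$$
\Lambda_0(z,w)=\bigl(G(z),\ G(w),\ \varphi(w)-\varphi(z),\ \Pi(z)(w-z)\bigr),
\qquad\Lambda=\Lambda_0-(0,0,\eta(z),0).
$$
Then $\Lambda(z,h(z))=0$. At $(z_0,z_0)$, $z_0\in Z$, both
$\partial_z\Lambda_0$ and $\partial_w\Lambda_0$ are injective. The formula
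$(M^{T}M)^{-1}M^{T}$ gives left inverses $L_1(z_0)$ and $L_2(z_0)$ of these
matrices, regular in $z_0$. By (F2) there is a function
$\delta(z_0)=c_1\langle z_0\rangle^{-e_1}\le1$, $e_1\in\mathbb N$, such that
$$
\|L_1(z_0)\partial_z\Lambda_0(z,w)-I\|\le\tfrac14,\qquad
\|L_2(z_0)\partial_w\Lambda_0(z,w)-I\|\le\tfrac14
$$
whenever $|z-z_0|,|w-z_0|\le\delta(z_0)$. None of these data depends on $\eta$.
We may therefore also require that $\|L_1(z_0)\|\,|d\eta(z)|\le\frac14$ for
$|z-z_0|\le1$, and that
$$
|h(z)-z|\le\tfrac12\min\{\delta(z),\delta(h(z))\}.
$$

Let $\omega(s)$ be a meromorphic arc in $Z$. Apply Lemma \ref{hensel} with
centre $\omega$ and radius $\delta(\omega)$. The equation
$\Lambda(\omega,\cdot)=0$, with the matrix $L_2(\omega)$, shows that
$h\circ\omega$ is meromorphic. The equation $\Lambda(\cdot,\omega)=0$, with the
matrix $L_1(\omega)$, shows that $h^{-1}\circ\omega$ is meromorphic.
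\end{proof}

\bigskip
\section{Monic successive discriminants.}
\medskip

Let $\hat x=(x_0,x)=(x_0,x_1,\dots,x_k)$, and let $e_0,\dots,e_k$ be the
standard basis. Given a nonzero form $H=H_k$ in $\hat x$ over a field
$\K\supset\R$, we define its {\em successive discriminants} as follows. If the
form $H_j(x_0,\dots,x_j)$ satisfies $H_j(e_j)\ne0$, then it is monic in $x_j$
up to the factor $H_j(e_j)$, and we let $H_{j-1}$ be its reduced discriminant.
This is a nonzero form in $x_0,\dots,x_{j-1}$.

Let $\mathcal G\subset GL_{k+1}(\R)$ be the stabiliser of the line $\R e_0$.
Let $\mathcal A_D$ be the space of $b$-tuples of real forms of degree $D$ in
$x_1,\dots,x_k$. For a tuple $W$, we write $|W|^2=\sum W_i^2$.

\begin{prop}\label{monic}
Let $R$ be a nonzero real form in $k+1$ variables. There is a nonempty Zariski
open subset of $\mathcal G\times\mathcal A_D$ whose elements $(g,\psi)$ have
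the following property. For every field $\K\supset\R$ and every $b$-tuple
$\lambda$ of forms of degree $D-1$ in $\hat x$ over $\K$, the successive
discriminants of
\begin{equation}\label{H}
H=R(g\hat x)\,|\psi(x)+x_0\lambda(\hat x)|^2
\end{equation}
are all defined, and $H_j(e_j)$ is a nonzero real number for $1\le j\le k$.
\end{prop}

\begin{proof}
First regard the free entries of $g$ and the coefficients of $\psi$ and
$\lambda$ as indeterminates. Let $K_0=\R(g,\psi)$ and $K=K_0(\lambda)$. Then
$W=\psi+x_0\lambda$ is the general $b$-tuple of forms of degree $D$ in
$\hat x$. For $\gamma\in\mathcal G$, the substitution
$(g,W)\mapsto(g\gamma,W\circ\gamma)$ defines an automorphism $\alpha_\gamma$ of
$K$, and $\alpha_\gamma(H)=H\circ\gamma$.

Suppose that $H_j$ is defined, with $j\ge1$. Let $\gamma\in\mathcal G$ act on
$x_0,\dots,x_j$ only. This substitution commutes with taking reduced
discriminants in the later variables, and so does $\alpha_\gamma$. Hence
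$$
H_j(\gamma e_j)=\alpha_\gamma(H_j(e_j)).
$$
The vectors $\gamma e_j$ fill $\R^{j+1}\setminus\R e_0$, and $H_j\ne0$.
Therefore $H_j(e_j)\ne0$. So all the $H_j$ are defined over $K$.

We next show by descending induction that
\begin{equation}\label{leading}
H_j\in K_0[\lambda][\hat x],\qquad H_j|_{x_0=0}\in K_0[x]\qquad(1\le j\le k).
\end{equation}
This is clear for $j=k$. If it holds for $j$, then $c_j=H_j(e_j)$ lies in
$K_0\setminus\{0\}$, because $e_j$ lies on $\{x_0=0\}$. By Gauss's lemma, the
monic squarefree part $P_j$ of $H_j$ lies in $K_0[\lambda][\hat x]$. The
restriction $P_j|_{x_0=0}$ divides the nonzero polynomial $H_j|_{x_0=0}$, so it
does not involve $\lambda$. The discriminant of a monic polynomial commutes
with restriction. Thus \eqref{leading} holds for $j-1$.

In $K_0[\lambda][\hat x]$, $P_j$ divides $H_j$, and $H_j$ divides a power of
$P_j$. Take a real point $(g,\psi)$ at which the finitely many coefficients in
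these relations are defined and no $c_j$ vanishes. Substitute for $\lambda$ any
tuple over $\K$. The specialised $P_j$ has the same irreducible factors as the
specialised $H_j$. For $j\ge2$ it is still squarefree, since its discriminant
takes the value $c_{j-1}(g,\psi)\ne0$ at $e_{j-1}$. So the specialised
$H_k,\dots,H_1$ are the successive discriminants of \eqref{H}, and
$H_j(e_j)=c_j(g,\psi)$.
\end{proof}

\begin{rem}\label{positive}
Suppose that $H$ is divisible by a definite real quadratic form in
$x_1,\dots,x_k$. Then each $H_j$, $j\ge1$, is divisible by a definite quadratic
form in $x_1,\dots,x_j$, because the discriminant of a factor divides the
discriminant of the product. In particular $H_j$ has positive degree.
\end{rem}

\bigskip
\section{Isotopy Lemma for non-proper submersions.}
\medskip

Let $Z$ and $\varphi$ be as in \S2, with $\R^b=\R^a\times\R^m$. We write
$z'=\varphi(z)$, and we let $z''$ be any chosen block of the coordinates of
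$z$. Let $P\subset\R^m$ be a bounded semialgebraic set, and let $\mathcal S$ be
a finite family of semialgebraic subsets of $\R^a\times\R^m$. Set
$Z_t=Z\cap\varphi^{-1}(\{t\}\times P)$.

\begin{thm}\label{isotopy}
Every $t_0$ outside a certain proper algebraic subset of $\R^a$ is the centre
of a closed ball $T$ for which there are semialgebraic homeomorphisms
\begin{align*}
T\times P&\to T\times P,&(t,y)&\mapsto(t,\tau_t(y)),\\
T\times Z_{t_0}&\to Z\cap\varphi^{-1}(T\times P),&(t,z)&\mapsto\sigma_t(z),
\end{align*}
with $\tau_{t_0}=\mathrm{id}$ and $\sigma_{t_0}=\mathrm{id}$, satisfying the
following conditions.

{\em(a)} If $\varphi(z)=(t_0,y)$, then $\varphi(\sigma_t(z))=(t,\tau_t(y))$.

{\em(b)} For each $y\in P$, the set $\{(t,\tau_t(y))\mid t\in T\}$ is contained
in every member of $\mathcal S$ which it meets.

{\em(c)} $\tau_t^{\pm1}$ send analytic arcs to analytic arcs, and
$\sigma_t^{\pm1}$ send meromorphic arcs to meromorphic arcs.

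{\em(d)} The ratios $\langle\sigma_t(z)\rangle/\langle z\rangle$ and
$\langle\sigma_t(z)''\rangle/\langle z''\rangle$ lie between two positive
constants.
\end{thm}

\begin{proof}
Adding a constant coordinate, we may assume that $|z|\ge3$ on $Z$.

\vspace{2mm}
\noindent{\bf Step 1. Inversion and perturbation.}
For $g\in\mathcal G$ close to the identity, write $g\hat x=(\xi_0,\xi)$ and
$q=|\xi|^2$. Then $q$ is a positive definite quadratic form in
$x_1,\dots,x_k$. We denote by $\xi'$ and $\xi''$ the blocks of $\xi$
corresponding to $z'$ and $z''$. Setting $x_0=1$, we consider
$$
\zeta(x)=\xi_0\xi/q .
$$
This is a diffeomorphism from $U=\{x\mid 0<q<\xi_0^2\}$ onto $\{|z|>1\}$. It
and its inverse are given by rational functions without poles on these sets.
We have $|x|<2$ on $U$, and $|x|$ is comparable to $1/|\zeta(x)|$. Choose a
polynomial with zero-set $Z$, substitute $\xi_0\xi/q$ and clear the powers of
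$q$. This gives a form $C(\xi_0,\xi)$ which defines $\zeta^{-1}(Z)$ in $U$. Set
$$
R=\xi_0\,q\,(\xi_0^2-q)\,(q^2+\xi_0^2|\xi''|^2)\,C .
$$
As a form in $(\xi_0,\xi)$, it does not depend on $g$.

For $\psi\in\mathcal A_D$, let $\eta=(\psi/q)\circ\zeta^{-1}$. On $\{|z|\ge2\}$
we have $|\eta|+|d\eta|\le K_D\|\psi\|\,|z|^{2-D}$, uniformly for $g$ near the
identity. Fix $D\ge3$ so large that, for all small $\psi$, Proposition
\ref{stable} applies to $\eta$. Then fix $(g,\psi)$ near $(\mathrm{id},0)$ in
the Zariski open set of Proposition \ref{monic}. Let $h$ be given by
Proposition \ref{stable}.

Consider the $b$-tuple
$$
W(t,x_0,y,x)=\psi(x)+x_0^{D-3}\bigl(x_0\xi_0\xi'-q\cdot(x_0t,y)\bigr),
$$
which is homogeneous of degree $D$ in $(x_0,y,x)$. For $x_0=1$ and $x\in U$,
the equation $W=0$ says that $(t,y)=(\varphi+\eta)(\zeta(x))$. Set
$$
\Gamma=\{(t,y,x)\mid x\in U,\ C=0,\ W=0\}\qquad(x_0=1).
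$$
Then
$$
\theta:\Gamma\to Z,\qquad\theta(t,y,x)=h(\zeta(x)),
$$
is a semialgebraic homeomorphism with $\varphi(\theta(t,y,x))=(t,y)$. Both
$\theta$ and $\theta^{-1}$ send meromorphic arcs to meromorphic arcs.

\vspace{2mm}
\noindent{\bf Step 2. A Zariski equisingular system.}
Let $H=R(g\hat x)|W|^2$. It has the shape \eqref{H} over the field
$\K=\R(t,y/x_0)$. By Proposition \ref{monic} and Remark \ref{positive}, each of
$H_k,\dots,H_1$ has positive degree in its last variable, with a nonzero real
leading coefficient. By Gauss's lemma and induction, $H_k,\dots,H_0$ are
polynomials in $(t,x_0,y,x)$, homogeneous in $(x_0,y,x)$. The last one,
$H_0(t,x_0,y)$, is nonzero.

Choose finitely many nonzero polynomials in $(t,y)$ whose signs describe
$\R^a\times P$ and the members of $\mathcal S$, and homogenise them in $y$ by
means of $x_0$. Let $\Delta_m$ be the product of these forms with $x_0H_0$.
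We continue the elimination in the variables $(x_0,y)$ over the field $\R(t)$.
After a real linear change close to the identity, we have coordinates
$v=(v_0,\dots,v_m)$ in which $\Delta_m$ is monic in $v_m$, up to a factor in
$\R(t)$. After a further small change of $v_0,\dots,v_{m-1}$, its reduced
discriminant is monic in $v_{m-1}$ in the same sense. Let $\Delta_{m-1}$ be
$v_{m-1}$ times this discriminant, and continue down to $\Delta_0$, which is a
power of $v_0$ times a function of $t$. Since $P$ is bounded and the changes
are small, we may assume that $v_0(1,y)\ge\frac12$ on $\overline P$.

Exclude the values of $t$ at which a denominator or a leading coefficient in
this construction vanishes. Near any other value $t_0$, the polynomials
$$
\Delta_0,\dots,\Delta_m,H_1,\dots,H_k,
$$
divided by their leading coefficients, satisfy the hypotheses of Theorem
\ref{PP} in the variables $v_0,\dots,v_m,x_1,\dots,x_k$. We obtain
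$$
\Phi_t(v,x)=(\alpha_t(v),\chi_t(v,x)).
$$
Lemma \ref{factor} applies to $v_0$, to $x_0$, to the forms describing $P$ and
$\mathcal S$, to $|W|^2$, and to the five displayed factors of $R$.

\vspace{2mm}
\noindent{\bf Step 3. From the cone to $P$ and $Z$.}
For small $\varepsilon>0$, let
$$
j(y)=\frac{\varepsilon\,(1,y)}{v_0(1,y)}\qquad(y\in\overline P),
$$
and let $j_0(y)$ be its $x_0$-coordinate. By Theorem \ref{PP} (2), $\alpha_t$
maps the level $\{v_0=\varepsilon\}$, and no other level, into a level
$\{v_0=\varepsilon_t\}$. Here $\varepsilon_t>0$ tends to $0$ with
$\varepsilon$, uniformly on $T$. Moreover $\alpha_t$ preserves the cone
$\{x_0>0,\ y/x_0\in P\}$. For small $\varepsilon$, the closures of these two
slices of the cone lie in the domain and in the image of $\alpha_t$,
respectively. Hence
$$
\alpha_t(j(y))=\frac{\varepsilon_t}{\varepsilon}\,j(\tau_t(y))
$$
defines the required homeomorphisms $\tau_t$ of $P$. They satisfy (b), because
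signs are preserved, and (c), by Theorem \ref{PP} (3).

Given $(t_0,y,x)\in\Gamma$ with $y\in P$, apply $\Phi_t$ to
$(j(y),j_0(y)x)$ and divide the result by its $x_0$-coordinate. As $|x|<2$ on
$\Gamma$, this operation and the inverse one are defined for small
$\varepsilon$. The set $\Gamma$ is described by the signs of homogeneous
factors of $H$. So we obtain a semialgebraic trivialisation $\tilde\sigma_t$ of
the part of $\Gamma$ over $T\times P$, covering $\tau_t$. Set
$\sigma_t=\theta\circ\tilde\sigma_t\circ\theta^{-1}$. Then (a) holds.

A meromorphic arc in the part of $\Gamma$ over $\{t\}\times P$ is bounded, so
it is analytic. By Theorem \ref{PP} (3), $\tilde\sigma_t^{\pm1}$ send such arcs
to meromorphic arcs. Together with Step 1, this gives (c).

Finally, for $z=\zeta(x)$ we have
$$
|z|^2=\frac{\xi_0^2}{q},\qquad
\langle z''\rangle=\frac{q^2+\xi_0^2|\xi''|^2}{q^2}.
$$
These functions are homogeneous of degree $0$. By Lemma \ref{factor},
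$\tilde\sigma_t$ changes them only by bounded factors. Since $|h(z)-z|\le1$,
(d) follows.
\end{proof}

\bigskip
\section{Proof of the main theorem.}
\medskip

Call $t$ and $t'$ equivalent if there are $\sigma$ and $\tau$ with properties
(1)--(3). This is an equivalence relation. We argue by induction on $\dim J$.
By (F1), we may assume that $J=\R^a$. It suffices to show that every $t_0$
outside a proper algebraic subset of $\R^a$ is equivalent to all nearby $t$.
Indeed, each of the finitely many connected components of the complement then
lies in one class. We subdivide these components by (F1), and apply the
induction hypothesis to the algebraic subset.

\vspace{2mm}
\noindent{\bf Step 1. Reduction to the algebraic case.}
By (F4), we may assume that $N$ and $P$ are nonsingular algebraic sets. In
particular, $N$ is closed in its Euclidean space. By (F5), we identify
$N\times\R^a$ with an open and closed subset $X$ of a nonsingular variety
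$V\subset N\times\R^a\times P\times\R^l$, in such a way that
$(x,t)\mapsto(t,f_t(x))$ is the restriction of the projection
$$
\varpi:V\to\R^a\times P .
$$
By inverse stereographic projection, we then replace $P$ by a biregularly
isomorphic bounded variety in some $\R^m$. Set $b=a+m$.

Let $V_1$ be the set of points where $\varpi$ is not a submersion. Then
$S=X\cap V_1$ is the union of the sets $S(f_t)\times\{t\}$. There is a
filtration
$$
V=V_0\supset V_1\supset\dots\supset V_u=\emptyset
$$
by Zariski closed subsets such that each $O_i=V_i\setminus V_{i+1}$ is
nonsingular and is mapped submersively by $\varpi$ to a nonsingular variety
$Y_i\subset\R^a\times P$. Here $Y_0=\R^a\times P$, and $O_0$ may be empty. For
$i\ge1$, choose an irreducible component of $V_i$, and let $Y_i$ be the
nonsingular locus of the Zariski closure of its image. By generic smoothness,
some nonempty Zariski open subset of this component, disjoint from the other
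components, can be taken as $O_i$. The process ends by Noetherianity.

\vspace{2mm}
\noindent{\bf Step 2. Thickening the strata.}
Consider the nonsingular variety
$$
\{(w,\nu)\in O_i\times\R^b\mid\nu\perp T_{\varpi(w)}Y_i\}
$$
and the regular mapping $\varphi(w,\nu)=\varpi(w)+\nu$ to $\R^b$. Let $Z^i$ be
the Zariski open subset on which $\varphi$ is a submersion. It contains
$O_i=O_i\times\{0\}$ as a closed subset. The manifold
$Z^i\cap\varphi^{-1}(Y_i)$ has the same dimension as $O_i$. Consequently
\begin{equation}\label{clopen}
X\cap O_i\ \text{ is open and closed in }\ Z^i\cap\varphi^{-1}(Y_i).
\end{equation}

Embed the $Z^i$ biregularly as disjoint algebraic subsets of one $\R^k$. We do
so in such a way that $\varphi$ gives the first $b$ coordinates, and the
$N$-component of $w$ gives a block $z''$. Let $Z$ be their union. Let
$\mathcal S$ consist of the $Y_i$, the $A_j$, and the pieces of a partition of
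$\R^a\times P$ over which $\varpi|_S$ is trivial, as in (F3). Theorem
\ref{isotopy} gives $T$, $\tau_t$ and $\sigma_t$ for every $t_0$ outside a
proper algebraic subset.

\vspace{2mm}
\noindent{\bf Step 3. The bijection and its action on arcs.}
If a path $t\mapsto\sigma_t(z)$ meets $X\cap O_i$, then it stays in
$Z^i\cap\varphi^{-1}(Y_i)$ by (a) and (b). By \eqref{clopen}, it stays in
$X\cap O_i$. So the restrictions of $\sigma_t$ to the strata together form a
semialgebraic bijection $N\to N$, which we again denote by $\sigma_t$. For each
$x$, the point $\sigma_t(x)$ depends continuously on $t$. We have
$$
\tau_t\circ f_{t_0}=f_t\circ\sigma_t,\qquad\sigma_t(S(f_{t_0}))=S(f_t).
$$
By (b) and (c), $\tau_t$ is a Blow-Nash homeomorphism which respects the $A_j$.
This proves (1).

Let $\gamma$ be an analytic arc in $N$, regarded as an arc in $X$ over $t_0$.
Since the $V_i$ are Zariski closed, $\gamma(s)$ lies in a single $O_i$ for all
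small $s\ne0$. It thus defines a meromorphic arc in $Z_{t_0}$. By (c),
$\sigma_t\circ\gamma$ is a meromorphic arc in $N$, and by (d) for $z''$ it is
bounded. As $N$ is closed, it extends to an analytic arc in $N$. The same
argument applies to $\sigma_t^{-1}$. So $\sigma_t$ preserves arcs.

\vspace{2mm}
\noindent{\bf Step 4. The isolated critical points of the fibres.}
Let $x\in S(f_{t_0})$, $y=f_{t_0}(x)$ and $x(t)=\sigma_t(x)$. By (b), the
points $(t,\tau_t(y))$, $t\in T$, lie in one piece of the partition chosen for
$\varpi|_S$. Hence the sets
$$
\Sigma_t=S(f_t)\cap f_t^{-1}(\tau_t(y))\qquad(t\in T)
$$
form a trivial fibration over $T$, and $x(t)$ is a continuous section of it.
A continuous section which passes through an isolated point of one fibre is
constant in the trivialisation, and its image is open. So $x(t)$ is isolated in
$\Sigma_t$ either for all $t$ or for none. This gives
$\sigma_t(B(f_{t_0}))=B(f_t)$ and completes the proof of (2).

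\vspace{2mm}
\noindent{\bf Step 5. Continuity.}
The stratum $O_0$ is open, so $\sigma_t$ and $\sigma_t^{-1}$ are continuous at
the regular points. Let $x\in S(f_{t_0})\setminus B(f_{t_0})$, with the
notation of Step 4. As $T$ is compact, there is $r_0>0$ such that, for every
$t\in T$, the closed ball of radius $r_0$ about $x(t)$ meets $\Sigma_t$ only at
$x(t)$. We claim:
\begin{quote}
if $x_\nu\in N$ and $\sigma_{t_1}(x_\nu)\to x(t_1)$ for one $t_1\in T$, then
$\sigma_t(x_\nu)\to x(t)$ for all $t\in T$.
\end{quote}

The hypothesis implies $f_{t_0}(x_\nu)\to y$, since $\tau_{t_1}$ is a
homeomorphism. Suppose that the claim fails. By continuity in $t$, after
passing to a subsequence, there are $0<r\le r_0$ and $t_\nu\in T$ such that
$$
|\sigma_{t_\nu}(x_\nu)-x(t_\nu)|=r .
$$
We may assume that $t_\nu\to t^*$ and $\sigma_{t_\nu}(x_\nu)\to x^*\in N$. Then
$f_{t^*}(x^*)=\tau_{t^*}(y)$ and $|x^*-x(t^*)|=r$.

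We show that $x^*\in S(f_{t^*})$. If infinitely many $x_\nu$ are critical, this
holds because $S$ is closed. Otherwise the points $(\sigma_{t_1}(x_\nu),t_1)$
eventually lie in $O_0$, and they converge in $X$ to a point outside $O_0$.
Since $O_0$ is embedded as a closed subset of $\R^k$, they tend to infinity in
$\R^k$. By (d), so do the points $(\sigma_{t_\nu}(x_\nu),t_\nu)$. Their limit
$(x^*,t^*)$ in $X$ therefore does not belong to $O_0$.

Thus $x^*\in\Sigma_{t^*}$, contrary to the choice of $r_0$, and the claim is
proved. With $t_1=t_0$ it gives the continuity of $\sigma_t$ at $x$. With
$t_1=t$ it gives the continuity of $\sigma_t^{-1}$ at $x(t)$. This proves (3).

If $B(f_t)=\emptyset$, then $\sigma$ is a homeomorphism by (2) and (3). For an
analytic arc $\gamma$, the arcs $\sigma^{\pm1}\circ\gamma$ are continuous and
agree with analytic arcs for $s\ne0$, so they are analytic. Hence $\sigma$ is a
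Blow-Nash homeomorphism, and the Main Theorem is proved. \qed

\bigskip
\section{Finiteness and moduli for polynomial mappings.}
\medskip

\begin{proof}[Proof of Theorem I]
The global statement is the Main Theorem, applied to the family of all
polynomial mappings of degree $\le d$.

The germs of submersions form a single type. The remaining germs under
consideration form a semialgebraic family in which $0$ is an isolated point of
$S(f_t)\cap f_t^{-1}(0)$. Apply the Main Theorem to this family, with
$A_1=J\times\{0\}$. In its proof we then have $\tau_t(0)=0$. By Step 4, the
section $\sigma_t(0)$ coincides with the constant section $0$. So we may take
$\sigma(0)=0$ and $\tau(0)=0$. By (3), $\sigma$ and $\sigma^{-1}$ are continuous
near $0$. Hence $\sigma$ is the germ of a Blow-Nash homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem II]
Write $w=z^3+\rho_tz$ and $\mu=(v-xu)(v-txu)$. The derivative
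$\partial_zw=3z^2+\rho_t$ vanishes exactly on the $x$-axis $\ell$. It follows
that $S(f_t)=\ell=f_t^{-1}(0)$. Since $w$ is an increasing bijection in $z$,
the mapping $(u,v,x,z,t)\mapsto(u,v,x,w,t)$ is a semialgebraic homeomorphism.
It turns every $f_t$ into the same linear projection, so the family is
semialgebraically trivial.

Stratify the source by $\ell$ and its complement, and the target by $\{0\}$ and
its complement. Off $\ell$, the kernel of $df_t$ is spanned by
$$
\partial_x-\frac{2z\mu\,\partial_x\mu}{3z^2+\rho_t}\,\partial_z .
$$
As $2|z\mu|\le z^2+\mu^2\le3z^2+\rho_t$, the coefficient of $\partial_z$ is at
most $|\partial_x\mu|$ in absolute value, and this tends to $0$ along $\ell$.
So Thom's condition $(a_{f_t})$ holds.

For an analytic arc $\gamma=(u(s),v(s),w(s))$ with $\gamma(0)=0$, set
$$
\mathcal N_t(\gamma)=\{c\in\R\mid\gamma\text{ has no analytic lift by $f_t$
through }(0,0,c,0)\}.
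$$
To compute this set, let $\rho(s)\ge0$ be analytic of order $2m>0$, and let
$w(s)$ have order $j>0$. Then
\begin{equation}\label{cubic}
z^3+\rho z=w\ \text{ has an analytic solution}\iff j\ge3m\ \text{ or }\ 3\mid j.
\end{equation}
Indeed, if $z$ has order $i$, then $z(z^2+\rho)$ has order $3i$ for $i<m$, and
order $\ge3m$ otherwise. Conversely, if $j\ge3m$, substitute $z=s^mz_1$; if
$j<3m$ and $3\mid j$, substitute $z=s^{j/3}z_1$. In both cases the implicit
function theorem applies to the resulting equation.

If $w\equiv0$ or $u\equiv v\equiv0$, the existence of a lift does not depend on
$c$. Otherwise let $(u_0,v_0)s^k$ be the leading term of $(u,v)$. Call $c$
{\em special} if $(v_0-cu_0)(v_0-tcu_0)=0$. There are at most two special
values. If there are two, they are nonzero and their ratio is $t^{\pm1}$. If
$c$ is not special, then $\rho_t$ has order $4k$ for every choice of $x(s)$
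with $x(0)=c$. By \eqref{cubic}, $\mathcal N_t(\gamma)$ therefore contains
either all the non-special values or none of them. We conclude:

\vspace{1mm}
(i) If $\mathcal N_t(\gamma)$ meets an open interval in exactly two points,
then their ratio is $t^{\pm1}$.
\vspace{1mm}

Now let $c\ne0$ and $\gamma_c(s)=(s,tcs,s^7)$. The special values are $c$ and
$tc$. At a non-special value $\rho_t$ has order $4$, and a lift exists because
$7\ge6$. At a special value $\mu=O(s^3)$ for every choice of $x(s)$, so
$\rho_t$ has order $6$. No lift exists there, because $7<9$ and $3\nmid7$.
Thus:

\vspace{1mm}
(ii) $\mathcal N_t(\gamma_c)=\{c,tc\}$.
\vspace{1mm}

Suppose that $\tau\circ f_t=f_{t'}\circ\sigma$, where $\sigma$ and $\tau$ are
Blow-Nash homeomorphisms, or germs of such at $0$. The origin is the only point
of the target at which an arc can fail to lift through a given preimage. So
$\tau(0)=0$, and $\sigma$ induces a homeomorphism $\kappa$ of $\ell$. Both
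$\kappa$ and $\kappa^{-1}$ are analytic, since $\sigma^{\pm1}$ send analytic
arcs to analytic arcs. In particular $\kappa'(0)\ne0$. Moreover $\kappa$
carries $\mathcal N_t(\gamma)$ to $\mathcal N_{t'}(\tau\circ\gamma)$, within its
domain and range. By (i) and (ii),
$$
\kappa(tc)=(t')^{\pm1}\kappa(c)
$$
for all small $c\ne0$. Letting $c\to0$, we first obtain $\kappa(0)=0$, and then
$t=(t')^{\pm1}$. Since $t,t'>1$, it follows that $t=t'$.
\end{proof}

\begin{rem}
The last proof does not use that $\sigma$ and $\tau$ are semialgebraic. So $t$
is a modulus for all homeomorphisms which, together with their inverses, are
arc-analytic in the sense of K.~Kurdyka \cite{kurdyka}. This includes Kuo's
blow-analytic homeomorphisms.
\end{rem}

\end{document}
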